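\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ws}{W_{\!s}}
\newcommand{\resmes}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\iso}{iso}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\title[Confined anisotropic Riesz interactions via Newton's theorem]{Confined anisotropic Riesz interactions\\ via Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short, self-contained proof of a theorem of Mora, Rondi, Scardia, and Tolotti, which identifies the minimizer of anisotropic Riesz energies on an ellipsoid in the Coulombic and super-Coulombic regime. Newton's argument for the potential inside a spherical shell applies to every even kernel of Coulomb homogeneity, and this settles the Coulombic case. We show that the super-Coulombic case is the same statement in one more dimension, with the density of the minimizer absorbed into the anisotropy.
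\end{abstract}

\maketitle

\section{Introduction}

Nonlocal energies describe the equilibria of large systems of particles interacting in pairs. The oldest example is that of charges on a conductor, which repel each other but cannot leave a given set. In other models, such as those for defects in crystals, the repulsion depends on the direction between two particles as well as on their distance, and one would like to know whether the equilibrium is affected by this anisotropy.

Here we consider repulsions of Riesz type. For $d\geq2$ and $s\in(0,d)$ let
\begin{equation}\label{eq:W}
\Ws(x)=\frac1{|x|^s}\,\Phi\bigg(\frac{x}{|x|}\bigg)\quad\text{for }x\in\R^d\setminus\{0\},\qquad \Ws(0)=+\infty,
\end{equation}
where $\Phi:\sph^{d-1}\to(0,+\infty)$ is always assumed to be even and continuous. The interaction energy of a measure $\mu$ is
\[
I_s(\mu)=\iint \Ws(x-y)\,d\mu(x)\,d\mu(y).
\]
Given a compact set $E$, the confined energy of a probability measure $\mu\in\prob(\R^d)$ is $I_s^E(\mu)=I_s(\mu)$ if $\mu(E)=1$, and $I_s^E(\mu)=+\infty$ otherwise.

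When $\Phi\equiv1$ and $E$ is the closed unit ball $B_1$, the minimizer was found by P\'olya and Szeg\H{o} \cite{PS} for $d\leq3$ and by Riesz \cite{Riesz} in general. It is
\[
\mu_{\iso,s}=\begin{cases}
c_{s,d}(1-|x|^2)^{\frac{s-d}2}\mathcal L^d(x)\resmes B_1 &\text{if }d-2<s<d,\smallskip\\
c_{s,d}\,\HH^{d-1}\resmes\partial B_1&\text{if }0<s\leq d-2,
\end{cases}
\]
with $c_{s,d}$ chosen to give unit mass. Riesz's proof, based on an inversion, is presented in detail in \cite{CSW}, and an analytic proof can be found in \cite{DKK}.

Mora, Rondi, Scardia, and Tolotti \cite{MRST} discovered that for $s\geq d-2$ the minimizer is not affected by the anisotropy. Our purpose is to give an elementary proof of their result, which reads as follows.

\begin{teo}[{\cite[Theorem~1.1]{MRST}}]\label{thm:main}
Suppose that $d\geq2$ and $s\in[d-2,d)\cap(0,d)$, and that the Fourier transform of the kernel \eqref{eq:W} is continuous and non-negative on $\sph^{d-1}$. Let $E=TB_1$, where $T=RD$, $R\in\SO(d)$, and $D$ is diagonal and positive definite. Then $I_s^E$ has exactly one minimizer in $\prob(\R^d)$, namely the push-forward $\mu_s^E$ of $\mu_{\iso,s}$ by $T$. Explicitly,
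\begin{equation}\label{eq:muE}
\mu_s^E=\begin{cases}
\dfrac{\Gamma(1+\frac s2)}{|E|\,\Gamma(1+\frac d2)\Gamma(1+\frac{s-d}2)}\,(1-|D^{-1}R^Tx|^2)^{\frac{s-d}2}\mathcal L^d(x)\resmes E&\text{if }s>d-2,\medskip\\
\dfrac{|D^{-2}R^Tx|^{-1}}{\HH^{d-1}(\partial B_1)\det D}\,\HH^{d-1}(x)\resmes\partial E&\text{if }s=d-2.
\end{cases}
\end{equation}
\end{teo}

The heart of the matter is that the potential $\Ws\ast\mu_s^E$ is constant on $E$. In \cite{MRST} this is proved by the Fourier method developed in \cite{MMRSV,FMMRSV} for quadratic confinement. The potential is regularized, an integral of three Bessel functions is expressed through an Appell function, and the regularization is removed. A separate continuity result, based on hypergeometric asymptotics, is needed to reach $\partial E$. That approach also yields a formula for a larger family of potentials, which Theorem~\ref{thm:main} does not require and which we do not discuss.

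We rely instead on Newton's theorem that a uniform spherical shell has constant potential in its cavity. The classical proof, by pairing opposite cones, works in $\R^n$ for any even kernel that is homogeneous of degree $2-n$, and it works on the sphere itself as well. This covers $s=d-2$. For $s>d-2$ we observe that
\begin{equation}\label{eq:lift}
K(z,t)=\Ws(Tz)\,|t|^{s-d+1},\qquad (z,t)\in\R^d\times\R,
\end{equation}
is homogeneous of degree $1-d$, whatever the value of $s$. It is therefore an anisotropic \emph{Coulomb} kernel in $\R^{d+1}$. Newton's theorem for $K$, read on the equatorial plane, says precisely that $\Ws\ast\mu_s^E$ is constant on $E$. No integral has to be evaluated to see this. Since the identity holds at every point of $E$, we can then compare $\mu_s^E$ directly with any competitor, without an existence theorem, capacities, or Euler--Lagrange conditions.

The ingredients have a long history. The pairing of cones is \cite[Book~I, Proposition~LXX]{Newton}; see \cite[Section~4.2]{IT} for a modern account, and \cite{Stokes} for a recent application to Stokes flow, where the kernel is not radial. For $\Phi\equiv1$ and $s=d-1$ the weight in \eqref{eq:lift} disappears, and one recovers the classical derivation of the charge on a conducting disc by projection from a sphere, reviewed in \cite{BF}. For $d=2$ and $s=1$ the constancy of the anisotropic potential is known in contact mechanics \cite{Willis,VCBW}. Integration along the lines through a point is a familiar tool for fractional and stable operators on balls \cite{Dyda,Ryznar}, and $|t|^{s-d+1}$ is the weight of the Caffarelli--Silvestre extension \cite{CS} for $(-\Delta)^{(d-s)/2}$. What appears to be new is the use of \eqref{eq:lift} to reduce all exponents and all anisotropies to Newton's theorem. The proof below does not depend on any of these references.

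Section~\ref{sec:prelim} contains a change of variables on the sphere and the positivity of the energy. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sub} is a complement, in which the same change of variables explains the counterexample of \cite{MRST} for $s<d-2$.

\section{Preliminary results}\label{sec:prelim}

The facts in this section are standard; we include their proofs for completeness.

\subsection{The solid angle formula}
Let $n\geq2$ and fix $x\in\R^n$ with $|x|\leq1$. For $\omega\in\sph^{n-1}$ set
\[
h(\omega)=\sqrt{1-|x|^2+(x\cdot\omega)^2},\qquad r(\omega)=h(\omega)-x\cdot\omega\geq0.
\]
The function $h$ is even and positive almost everywhere, and
\begin{equation}\label{eq:chord}
r(\omega)+r(-\omega)=2h(\omega).
\end{equation}
The solutions $\rho\in\R$ of $|x+\rho\omega|=1$ are $r(\omega)$ and $-r(-\omega)$. Hence the radial projection $y\mapsto\omega=(y-x)/|y-x|$ is a bijection from $\sph^{n-1}\setminus\{x\}$ onto $\{r>0\}$, with inverse $y=x+r(\omega)\omega$. The set $\{r>0\}$ is the whole sphere if $|x|<1$, and an open hemisphere if $|x|=1$.

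The differential of the radial projection at $y$ is $1/r(\omega)$ times the orthogonal projection of $y^\perp$ onto $\omega^\perp$. Since $y\cdot\omega=h(\omega)$, its Jacobian is $h(\omega)/r(\omega)^{n-1}$, which is positive by \eqref{eq:chord}. Thus, for every Borel function $f:\R^n\to[0,+\infty]$,
\begin{equation}\label{eq:solid}
\int_{\sph^{n-1}}f(y-x)\,d\HH^{n-1}(y)=\int_{\{r>0\}}f\big(r(\omega)\omega\big)\,\frac{r(\omega)^{n-1}}{h(\omega)}\,d\HH^{n-1}(\omega).
\end{equation}

\subsection{The Fourier transform and the positivity of the energy}
We use the convention $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. The tempered distribution $\widehat\Ws$ is homogeneous of degree $s-d$, and the assumption in Theorem~\ref{thm:main} means that it is the locally integrable function
\begin{equation}\label{eq:hatW}
\widehat\Ws(\xi)=|\xi|^{s-d}\,\Psi(\xi/|\xi|),\qquad\text{with }\Psi\in C^0(\sph^{d-1}),\quad\Psi\geq0.
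\end{equation}
No additional term supported at the origin can occur, because $\delta_0$ and its derivatives are homogeneous of degree at most $-d$. The assumption is needed only in the next lemma, which is proved by the usual mollification argument (compare \cite[Section~3]{Mora}).

\begin{lemma}\label{lem:pos}
Assume \eqref{eq:hatW}. If $\sigma\neq0$ is a finite signed measure with compact support and $I_s(|\sigma|)<+\infty$, then $I_s(\sigma)>0$.
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be a smooth function supported in $B_1$, with integral one and with $\widehat\varphi\geq0$; for instance, convolve an even mollifier with itself. Set $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$.

Since $\Ws$ is comparable to $|x|^{-s}$, there is a constant $M$ with $\Ws\ast\varphi\leq M\Ws$. Indeed, $\Ws\ast\varphi$ is bounded on $\{|x|\leq2\}$, while $|x-y|\geq|x|/2$ for $|x|\geq2$ and $y\in B_1$. By homogeneity,
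\begin{equation}\label{eq:dom}
0\leq\Ws\ast\varphi_\varepsilon\leq M\Ws\quad\text{for every }\varepsilon>0.
\end{equation}
The continuous function $\Ws\ast\varphi_\varepsilon$ has the integrable Fourier transform $\widehat\Ws(\xi)\widehat\varphi(\varepsilon\xi)$, so Fourier inversion and Fubini's theorem give
\[
\iint(\Ws\ast\varphi_\varepsilon)(x-y)\,d\sigma(x)\,d\sigma(y)=\frac1{(2\pi)^d}\int_{\R^d}\widehat\Ws(\xi)\,\widehat\varphi(\varepsilon\xi)\,|\widehat\sigma(\xi)|^2\,d\xi.
\]
As $\varepsilon\to0^+$ we have $\Ws\ast\varphi_\varepsilon\to\Ws$ away from the origin, and the diagonal is $|\sigma|\otimes|\sigma|$-negligible because $I_s(|\sigma|)<+\infty$. Using \eqref{eq:dom} and dominated convergence on the left, and Fatou's lemma on the right, we obtain
\[
I_s(\sigma)\geq\frac1{(2\pi)^d}\int_{\R^d}\widehat\Ws(\xi)\,|\widehat\sigma(\xi)|^2\,d\xi.
\]
Since $\Ws\neq0$, the function $\widehat\Ws$ is positive on a non-empty open set. The function $\widehat\sigma$ is real-analytic and not identically zero, so it cannot vanish on all of that set. Hence the last integral is positive.
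\end{proof}

\section{Identification of the minimizer for $s\geq d-2$}\label{sec:main}

We begin with Newton's theorem, stated for anisotropic kernels and on the closed ball.

\begin{lemma}\label{lem:newton}
Let $n\geq2$, and let $K:\R^n\to[0,+\infty]$ be a Borel function, even and homogeneous of degree $2-n$. Then
\[
\int_{\sph^{n-1}}K(y-x)\,d\HH^{n-1}(y)=\int_{\sph^{n-1}}K(\omega)\,d\HH^{n-1}(\omega)\qquad\text{whenever }|x|\leq1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:solid} and homogeneity, the left-hand side equals
\[
\int_{\sph^{n-1}}K(\omega)\,\frac{r(\omega)}{h(\omega)}\,d\HH^{n-1}(\omega).
\]
As $K$ and $h$ are even, we may replace $r$ by its even part, which is $h$ by \eqref{eq:chord}.
\end{proof}

We now apply the lemma with $n=d$ in the Coulombic case, and with $n=d+1$ in the super-Coulombic case.

\begin{teo}\label{thm:potential}
Let $s\in[d-2,d)\cap(0,d)$, let $\Ws$ be as in \eqref{eq:W}, and let $E$ and $\mu_s^E$ be as in Theorem~\ref{thm:main}. Then $\Ws\ast\mu_s^E$ takes the same finite value $C$ at every point of $E$.
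\end{teo}

\begin{proof}
The points of $E$ are the points $Tx$ with $x\in B_1$. By the definition of push-forward and the evenness of $\Ws$,
\[
U(x):=(\Ws\ast\mu_s^E)(Tx)=\int\Ws\big(T(y-x)\big)\,d\mu_{\iso,s}(y).
\]

If $s=d-2$, Lemma~\ref{lem:newton} with $n=d$ and $K=\Ws\circ T$ shows that $U=U(0)$ on $B_1$. This value is finite, since $\Ws\circ T$ is bounded on $\sph^{d-1}$.

If $s>d-2$, define $K$ on $\R^d\times\R$ by
\[
K(z,t)=\Ws(Tz)\,|t|^{s-d+1}\quad\text{if }z\neq0\text{ and }t\neq0,
\]
and $K=0$ elsewhere. This function is even and homogeneous of degree $1-d=2-(d+1)$. The two hemispheres of $\sph^d$ are the graphs $t=\pm\sqrt{1-|y|^2}$ over $B_1$, and their area element is $dy/|t|$. Therefore
\[
\int_{\sph^d}K(y-x,t)\,d\HH^d(y,t)=2\int_{B_1}\Ws\big(T(y-x)\big)(1-|y|^2)^{\frac{s-d}2}\,dy=\frac{2}{c_{s,d}}\,U(x).
\]
By Lemma~\ref{lem:newton}, applied in $\R^{d+1}$ at the point $(x,0)$, the left-hand side does not depend on $x\in B_1$. So again $U=U(0)$ on $B_1$, and
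\begin{equation}\label{eq:U0}
U(0)=c_{s,d}\int_0^1\rho^{d-1-s}(1-\rho^2)^{\frac{s-d}2}\,d\rho\int_{\sph^{d-1}}\Ws(T\omega)\,d\HH^{d-1}(\omega)
\end{equation}
is finite because $d-2<s<d$.
\end{proof}

The main result follows by expanding a square.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu_s^E$. By Theorem~\ref{thm:potential} we have $I_s^E(\mu)=I_s(\mu)=C<+\infty$. Let $\nu\neq\mu$ be a probability measure with $I_s^E(\nu)<+\infty$. Then $\nu(E)=1$, so that $\int\Ws\ast\mu\,d\nu=C$ as well. In particular,
\[
I_s(|\nu-\mu|)\leq I_s(\nu+\mu)=I_s(\nu)+3C<+\infty,
\]
and Lemma~\ref{lem:pos} yields
\[
0<I_s(\nu-\mu)=I_s(\nu)-2C+C=I_s^E(\nu)-I_s^E(\mu).
\]
Thus $\mu$ is the unique minimizer.

It remains to write $\mu$ in the form \eqref{eq:muE}. For $s>d-2$ we substitute $x=Ty$ and use $|E|=|B_1|\det D$, together with Euler's Beta integral
\[
\frac1{c_{s,d}}=d\,|B_1|\int_0^1\rho^{d-1}(1-\rho^2)^{\frac{s-d}2}\,d\rho=|B_1|\,\frac{\Gamma(1+\frac d2)\Gamma(1+\frac{s-d}2)}{\Gamma(1+\frac s2)}.
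\]
For $s=d-2$ we use that the tangential Jacobian of $T:\partial B_1\to\partial E$ at $y=T^{-1}x$ is $(\det T)\,|(T^{-1})^Ty|=(\det D)\,|D^{-2}R^Tx|$.
\end{proof}

\begin{remark}
The radial integral in \eqref{eq:U0} equals $\frac12\Gamma(\frac{d-s}2)\Gamma(1+\frac{s-d}2)$. The minimal energy can therefore be expressed through the kernel itself, rather than its Fourier transform:
\[
\min_{\prob(\R^d)}I_s^E=\frac{\Gamma(1+\frac s2)\Gamma(\frac{d-s}2)}{2\pi^{d/2}}\int_{\sph^{d-1}}\Ws(T\omega)\,d\HH^{d-1}(\omega).
\]
The formula also holds for $s=d-2$, when the prefactor is $1/\HH^{d-1}(\sph^{d-1})$.
\end{remark}

\section{Effect of the anisotropy for $s<d-2$}\label{sec:sub}

Below the Coulomb exponent the contribution of two opposite cones depends on their vertex. On the sphere this dependence is explicit.

\begin{lemma}\label{lem:sub}
Let $d\geq3$, $s\in(0,d-2)$, and $p=d-2-s$. For every $x\in\sph^{d-1}$,
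\[
(\Ws\ast\mu_{\iso,s})(x)=2^pc_{s,d}\int_{\sph^{d-1}}\Phi(\omega)\,|x\cdot\omega|^p\,d\HH^{d-1}(\omega).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:solid} the left-hand side is $c_{s,d}\int_{\sph^{d-1}}\Phi\,r^{1+p}h^{-1}\,d\HH^{d-1}$. For $|x|=1$ we have $h(\omega)=|x\cdot\omega|$, and the two numbers $r(\pm\omega)$ are $0$ and $2h(\omega)$, in some order. Hence the even part of $r^{1+p}h^{-1}$ is $(2h)^p$ almost everywhere.
\end{proof}

\begin{cor}
Let $d\geq3$, $s\in(0,d-2)$, and $\Phi(\omega)=1+a\omega_1^2$ with $a>-1$, $a\neq0$. Then $\mu_{\iso,s}$ does not minimize $I_s^{B_1}$.
\end{cor}

\begin{proof}
Set $\mu=\mu_{\iso,s}$ and $U=\Ws\ast\mu$. By Lemma~\ref{lem:sub} the restriction of $U$ to $\sph^{d-1}$ is continuous. Symmetrizing in $\omega_1$ and $\omega_2$, we find
\[
U(e_1)-U(e_2)=2^{p-1}c_{s,d}\,a\int_{\sph^{d-1}}(\omega_1^2-\omega_2^2)\big(|\omega_1|^p-|\omega_2|^p\big)\,d\HH^{d-1}(\omega)\neq0,
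\]
since the integrand is positive almost everywhere. So $f=U-\int U\,d\mu$ satisfies $\int f^2\,d\mu>0$. For small $\tau>0$ the measure $(1-\tau f)\mu$ is a probability measure on $B_1$, and its energy is $I_s(\mu)-2\tau\int f^2\,d\mu+O(\tau^2)<I_s(\mu)$.
\end{proof}

The choice $a=s/(d-s-1)$ gives the counterexample of \cite[Section~4]{MRST}, where it is also checked that $\widehat\Ws\geq0$ for this value of $a$.

\end{document}
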